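\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Ga}{{\mathfrak a}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Complete intersections with generators of large degree]
{The Lefschetz properties for \\ complete intersections with \\ generators of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Artinian complete intersection in $n$ variables
in characteristic zero has the weak Lefschetz property
if its first $n-2$ generators define a reduced curve containing no line
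and its last two generators have sufficiently large degrees.
The last two generators are otherwise arbitrary.
We also prove the strong Lefschetz property
when one generator has large degree and the others define a reduced scheme,
and when each generator is a product of powers of two linear forms
and the degrees increase rapidly.
\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra $A=\bigoplus_{i=0}^c A_i$
is said to have the {\em weak Lefschetz property} (WLP)
if, for some linear form $\ell$,
every map $\times\ell: A_i\rightarrow A_{i+1}$ has full rank.
If all the maps $\times\ell^k: A_i\rightarrow A_{i+k}$ have full rank,
then $A$ has the {\em strong Lefschetz property} (SLP)
and $\ell$ is an SL element.
Both properties are conjectured to hold, in characteristic zero,
for every Artinian complete intersection
\[
A=K[x_1,\ldots,x_n]/(f_1,\ldots,f_n), \qquad \deg f_i=d_i
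\]
(cf. \cite{HMMNWW} Conjecture 3.46, \cite{MN} Question 3.1, \cite{JM} Question 2.1).

Monomial complete intersections have the SLP (\cite{S}, \cite{W}),
and therefore general complete intersections have it too.
The difficulty lies with generators which are neither general nor of a special shape.
For such generators the WLP is known when $n\leq 3$ \cite{HMNW},
for at most five quadrics \cite{AR},
and in the elementary case $d_n>\sum_{i<n}(d_i-1)$.
For generators of equal degree $d$,
Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}
proved injectivity up to degree $(3d-1)/2$.
Special shapes known to give the SLP include
iterated simple extensions \cite{HP}
and the products of linear forms studied by
Juhnke-Kubitzke, Mir\'o-Roig, Murai and Wachi \cite{KMMW}
and by Harima, Wachi and Watanabe \cite{HWW}.

In this paper we treat, in every codimension,
complete intersections whose generators of largest degree are arbitrary.
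Section 2 collects what we need about residue pairings.
The main result is Theorem~\ref{th1} in Section 3.
It says that $A$ has the WLP
whenever $f_1,\ldots,f_{n-2}$ define a reduced curve containing no line
and $d_{n-1},d_n$ exceed a bound which depends only on $d_1,\ldots,d_{n-2}$.
This includes the case $d_{n-1}=d_n$.
The same theorem gives full rank for a general form of any fixed degree $e\geq 2$,
and there the curve may be any reduced curve, for instance a union of lines.

The idea of the proof is as follows.
If the WLP fails, the values of $f_n/f_{n-1}$
at the points of a hyperplane section of the curve
satisfy an equation of bounded degree.
When $f_n/f_{n-1}$ has large degree,
we show that this solution of the equation can be deformed to first order
so that it changes at one of the points and not at a second one.
We then let these two points collide, and a parity argument gives a contradiction.
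The action of derivations on K\"ahler differentials is borrowed from Ax \cite{Ax},
and the linearized equation is of the kind which occurs
in the converse of Abel's theorem \cite{G}.

The second result, Theorem~\ref{th2} in Section 4,
gives the SLP when $f_1,\ldots,f_{n-1}$ define a reduced set of points
and $d_n$ exceeds an explicit bound.
The dual generator of $A$ is then a linear combination of powers of linear forms.
Such algebras were studied by Altafi \cite{Al} for general coefficients
and by Martins and Mir\'o-Roig \cite{MM} for general linear forms.
Here neither needs to be general.
The third result, Theorem~\ref{th3} in Section 5,
concerns products of linear forms.
It answers Problem 4.1 of \cite{KMMW} for every matrix,
provided that the exponents increase rapidly.
In \cite{HWW} this problem was answered for Hessenberg matrices and all exponents.

We do not settle the conjecture,
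and our proofs give no explicit bounds in Theorems~\ref{th1} and \ref{th3}.
Removing the hypothesis on the curve from Theorem~\ref{th1}
would prove the whole conjecture (Remark~\ref{sharp}).

In what follows $K$ has characteristic zero,
and $R=K[x_1,\ldots,x_n]$ carries the standard grading.

\section{Residue pairings}

We express the Lefschetz properties
through bilinear forms on a zero-dimensional complete intersection.
The facts in this section are standard.

\begin{remark}\label{basic}
Let $A$ be an Artinian complete intersection of socle degree $c$.
\begin{itemize}
\item[(1)]
Let $h$ be a form of degree $e$.
If $(A/hA)_j=0$ for $j=\lceil (c+e)/2\rceil$,
then $\times h$ has full rank in every degree.
Indeed, it is surjective onto $A_m$ for $m\geq (c+e)/2$,
and by Gorenstein duality it is injective in the remaining degrees.
\item[(2)]
A linear form $\ell$ is an SL element if and only if
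$(A/\ell^{c-2i}A)_{c-i}=0$ for all $0\leq i<c/2$.
\item[(3)]
These conditions on $h$ and $\ell$ are Zariski open.
Hence the existence of such forms is not affected by extending the field,
or by restricting it to a finitely generated field of definition.
In all proofs we may therefore assume that $K=\C$.
\end{itemize}
\end{remark}

\begin{definition}\label{def C}
Let $B=R/(g_1,\ldots,g_{n-1})$ be a graded complete intersection of dimension one
on which $x_n$ is a non-zero-divisor,
and let $Z\subset\PP^{n-1}$ be the scheme it defines.
Put
\[
s=\sum_{j}(\deg g_j-1), \qquad \delta=\prod_j \deg g_j, \qquad C=B/(x_n-1).
\]
We denote a form and its dehomogenization by the same letter.
Let $V_i\subset C$ be the image of the polynomials of degree at most $i$.
Then $B_i\cong V_i$ and $\dim_K C=\delta$.
We have $V_i=0$ for $i<0$ and $V_i=C$ for $i\geq s$,
and $V_{s-1}$ has codimension one.
Let $\res: C\rightarrow K$ be a linear map with kernel $V_{s-1}$.
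We call $(u,v)\mapsto\res(uv)$ the {\em residue pairing}.
\end{definition}

\begin{remark}\label{pairing}
(1) The graded ring associated with the filtration $\{V_i\}$ is $B/x_nB$,
which is Gorenstein of socle degree $s$.
So an element $u\in V_m\setminus V_{m-1}$ is orthogonal to $V_{s-1-m}$
but not to $V_{s-m}$.
Thus the residue pairing is non-degenerate, and $V_i^{\perp}=V_{s-1-i}$ for all $i$.

(2) Suppose that $Z$ is reduced, and let $J$ be the Jacobian determinant
of $g_1,\ldots,g_{n-1}$ with respect to $x_1,\ldots,x_{n-1}$.
The Euler--Jacobi formula (\cite{GH} Chapter 5, Section 2) says that
the sum of $u(p)/J(p)$ over the geometric points $p$ of $Z$
is zero for $u\in V_{s-1}$.
Hence we may take
\[
\res(u)=\sum_{p\in Z}\frac{u(p)}{J(p)}.
\]
\end{remark}

\begin{lemma}\label{criterion}
Let $f,g\in B$ be homogeneous non-zero-divisors.
Let $j$ be an integer with $2j\geq s+\deg f+\deg g-1$,
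and put $i=s-1-j+\deg f$.
If the bilinear form $\res(uvg/f)$ is non-degenerate on $V_i$,
then $(B/(f,g))_j=0$.
The hypothesis always holds when $i<0$ or $i\geq s$.
\end{lemma}

\begin{proof}
The elements $f$ and $g$ are units of $C$, which gives the last assertion.
The hypothesis means that $C=(g/f)V_i\oplus V_i^{\perp}$,
that is, $C=gV_i\oplus fV_{j-\deg f}$.
Since $i\leq j-\deg g$, we get $V_j=gV_{j-\deg g}+fV_{j-\deg f}$.
\end{proof}

\section{First theorem}

\begin{theorem}\label{th1}
Let $n\geq 3$, and let $d_1,\ldots,d_{n-2}$ and $e$ be positive integers.
There is an integer $N$, depending only on these numbers, with the following property.
Let $A=R/(f_1,\ldots,f_n)$ be an Artinian complete intersection
with $\deg f_i=d_i$ and $d_{n-1},d_n\geq N$.
Assume that the curve $X\subset\PP^{n-1}_{\overline{K}}$
defined by $f_1,\ldots,f_{n-2}$ is reduced.
If $e=1$, assume also that no component of $X$ is a line.
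Then multiplication by a general form of degree $e$
has full rank on $A$ in every degree.
In particular, in the case $e=1$ the algebra $A$ has the WLP.
\end{theorem}

\begin{remark}\label{sharp}
Let $A'$ be an Artinian complete intersection of socle degree $c'$ without the SLP.
Then for some $i$ and $k=c'-2i>0$ we have
$(A'/\ell^kA')_{c'-i}\neq 0$ for all $\ell$.
Consider $A=A'\otimes_K K[x,y]/(x^d,y^{d+k-1})$,
which has socle degree $c=c'+2d+k-3$.
On the second factor a general linear form
has a Jordan block of size $k$ beginning in degree $d-1$.
Hence a general linear form of $A$ is not surjective
onto the component of degree $c'-i+d-1=(c+1)/2$,
and $A$ fails the WLP for every $d$.
So Theorem~\ref{th1} without the hypothesis on $X$
would imply the SLP for all complete intersections of codimension $n-2$.
\end{remark}

To prove Theorem~\ref{th1}, we first study a single curve $X$ as in the theorem.
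Let $K=\C$, and choose coordinates so that $x_n$ vanishes on no component of $X$.
Let $\xi$ and $\zeta$ be general polynomials of degree $e$ in $x_1,\ldots,x_{n-1}$.
Then $(1:\xi:\zeta)$ defines a morphism from $X$ to $\PP^2$.
Since $\zeta$ separates the points of a general fiber of $\xi$,
this morphism is birational onto a reduced plane curve $Y$ of degree
\[
\delta=e\,d_1\cdots d_{n-2}.
\]
It multiplies the degree of each component by $e$.
So no component of $Y$ is a line.

Let $a$ and $b$ be indeterminates,
and let $h$ be the form of degree $e$ over $K(a,b)$
obtained by homogenizing $\zeta-a\xi-b$.
The equation $h=0$ cuts out $\delta$ reduced points $p_1,\ldots,p_\delta$ on $X$,
none of which lies on $x_n=0$.
Let $E$ be the finite extension of $K(a,b)$ generated by their affine coordinates.
The derivations $\partial_a=\partial/\partial a$ and $\partial_b=\partial/\partial b$
extend uniquely to $E$.
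Let $J$ be the Jacobian determinant of $f_1,\ldots,f_{n-2},h$
as in Remark~\ref{pairing} (2).

Each $p_i$ is a generic point of a component of $X$,
so $F_i=K(p_i)\subset E$ is a copy of the function field of that component.
Put $\xi_i=\xi(p_i)$ and $\zeta_i=\zeta(p_i)$.
A prime denotes the derivation $d/d\xi_i$ of $F_i$.
The $\xi_i$ are distinct, and $\zeta_i=a\xi_i+b$.
Differentiating this equation we see that the derivations
$D_j=\partial_a-\xi_j\partial_b$ satisfy
\begin{equation}\label{web}
D_j\xi_i=\frac{\xi_i-\xi_j}{\zeta_i'-a},
\end{equation}
which is zero exactly when $i=j$.
Since $b\in F_i(a)$, the element $a$ is transcendental over $F_i$.
Since $a,b\in K(p_1,p_2)$,
the pair $(p_1,p_2)$ is a generic point of a product of two components,
and so $F_1$ and $F_2$ are linearly disjoint over $K$.

Let $\widehat{E}$ be the field of fractions of $K[[z_1,z_2]]$.
Let $\sigma$ be the automorphism of $\widehat{E}$ which exchanges $z_1$ and $z_2$,
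and let $\ord$ be the valuation defined by the prime element $z_1-z_2$.
As $\sigma$ changes the sign of $z_1-z_2$ and acts trivially on the residue field,
{\em a non-zero element fixed by $\sigma$ has even order}.

\begin{lemma}\label{tangent}
Assume that $p_1$ and $p_2$ lie on the same component of $X$,
and let finitely many elements of each $F_i$ be given.
Then there are a $K$-embedding $E\subset\widehat{E}$
and series $z_3,\ldots,z_\delta\in K[[z_1,z_2]]$ without constant term
such that the following hold.
\begin{itemize}
\item[(1)]
For every $i$ we have $\xi_i-z_i\in K$,
and the given elements of $F_i$ are power series in $z_i$.
\item[(2)]
$\sigma$ fixes $a$ and $b$.
For $i\geq 3$ it fixes $z_i$ and every element of $F_i$.
\item[(3)]
$\ord J(p_1)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y'$ be the component of $Y$ corresponding to $p_1$ and $p_2$,
and let $P$ be a general point of $Y'$.
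Since $Y'$ is not a line and the characteristic is zero,
biduality shows that the tangent line at $P$ avoids any prescribed finite set,
meets $Y$ with multiplicity two at $P$,
and meets it transversally at further points $P_3,\ldots,P_\delta$.
We may therefore assume that $P,P_3,\ldots,P_\delta$ are smooth affine points of $Y$,
that $\xi$ minus a constant is a local parameter at each of them,
and that the given rational functions have no pole at any of them.

Expansion at the point $(P,P)$ of $Y'\times Y'$
embeds $K(p_1,p_2)$ in $\widehat{E}$, with $z_i=\xi_i-\xi(P)$ for $i=1,2$.
The coefficients
\[
a=\frac{\zeta_1-\zeta_2}{z_1-z_2}, \qquad b=\zeta_1-a\xi_1=\zeta_2-a\xi_2
\]
of the secant line become symmetric power series,
and their constant terms define the tangent line.
By Hensel's lemma, the secant line meets the branch of $Y$ at $P_i$ in a unique point.
Its local parameter $z_i\in K[[z_1,z_2]]$ is fixed by $\sigma$, by uniqueness.
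Thus all $\delta$ intersection points are rational over $\widehat{E}$,
and the embedding extends to $E$.
After renumbering $P_3,\ldots,P_\delta$ we obtain (1) and (2).

Taking the Jacobian determinant with $f_1,\ldots,f_{n-2}$
defines a derivation of $F_1$, which is non-zero because $X$ is reduced.
So $J(p_1)=\gamma(\zeta_1'-a)$ with $0\neq\gamma\in F_1$.
Non-zero elements of $K((z_1))$ have order zero.
Moreover $\zeta_1''\neq 0$, and
\[
\zeta_1'-a\equiv \tfrac12\,\zeta_1''\,(z_1-z_2) \pmod{(z_1-z_2)^2}.
\]
This proves (3).
\end{proof}

\begin{definition}\label{module}
Let $S$ be a subset of $\{1,\ldots,\delta\}$ containing $1$ and $2$.
For each $i\in S$, let an integer $r_i\geq 1$
and elements $c_{im}\in F_i$ $(0\leq m<r_i)$ be given.
Let $M_i$ be the $E$-vector space with basis $\varepsilon_{im}$ $(0\leq m<r_i)$,
and put $\varepsilon_{ir_i}=\sum_{m<r_i}c_{im}\varepsilon_{im}$.
A $K$-derivation $\partial$ of $E$ acts on $M=\bigoplus_{i\in S}M_i$
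by the Leibniz rule and
\[
\partial\varepsilon_{im}=(\partial\xi_i)\,\varepsilon_{i,m+1} \qquad (0\leq m<r_i).
\]
A subspace of $M$ is {\em stable} if it is preserved by $\partial_a$ and $\partial_b$,
and hence by every $K$-derivation of $E$.
\end{definition}

\begin{lemma}\label{key lemma}
Assume that $p_1$ and $p_2$ lie on the same component of $X$.
Let $u$ be a polynomial with coefficients in $K(a,b)$ such that $u(p_1)\neq 0$,
and put $\theta_i=u(p_i)^2/J(p_i)$.
If $W\subset M$ is a stable subspace containing $\sum_{i\in S}\theta_i\varepsilon_{i0}$,
then $W\cap(M_1\oplus M_2)\neq 0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tangent} to the elements $c_{im}$.
Let $U_i$ be the $r_i$-dimensional $K$-vector space of power series in $z_i$ which solve
\[
\eta^{(r_i)}=\sum_{m<r_i}c_{im}\,\eta^{(m)},
\]
and put $U=\bigoplus_{i\in S}U_i$.
An element $\eta=(\eta_i)$ of $U$ defines an $E$-linear map $M\rightarrow\widehat{E}$
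by $\varepsilon_{im}\mapsto\eta_i^{(m)}$.
The derivations $\partial/\partial z_1$ and $\partial/\partial z_2$ preserve $E$,
which is algebraic over $K(\xi_1,\xi_2)$,
and this linear map commutes with them.
Since the Wronskian of a basis of $U_i$ is a unit, we obtain an isomorphism
\[
\widehat{E}\otimes_K U\cong\operatorname{Hom}_E(M,\widehat{E}).
\]

As $W$ is stable, its annihilator $W^{\perp}\subset\widehat{E}\otimes_K U$
is preserved by $\partial/\partial z_1$ and $\partial/\partial z_2$
acting on the first factor.
Fix a basis of $U$, and consider the basis of $W^{\perp}$ in reduced echelon form.
The derivatives of its vectors lie in $W^{\perp}$ and vanish in all pivot positions,
so they are zero.
Hence $W^{\perp}=\widehat{E}\otimes_K U'$ for a subspace $U'$ of $U$.

Suppose that $W\cap(M_1\oplus M_2)=0$.
Then every linear map $M_1\oplus M_2\rightarrow\widehat{E}$
extends to an element of $W^{\perp}$,
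so the projection $U'\rightarrow U_1\oplus U_2$ is surjective.
Choose $\eta\in U'$ with $\eta_1\neq 0$ and $\eta_2=0$.
Then
\[
\theta_1\eta_1=-\sum_{i\in S,\ i\geq 3}\theta_i\eta_i.
\]
The right-hand side is fixed by $\sigma$, by Lemma~\ref{tangent} (2).
The left-hand side is non-zero, and by Lemma~\ref{tangent} (3)
it has the odd order $2\ord u(p_1)-1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Suppose that no $N$ exists.
Then there is a sequence of counterexamples over $K=\C$
with the given $d_1,\ldots,d_{n-2},e$,
in which $d_{n-1}\leq d_n$ and $d_{n-1}\rightarrow\infty$.
For some member of the sequence we shall construct
a subspace $W$ which contradicts Lemma~\ref{key lemma}.

Step 1: Consider one counterexample, with the notation introduced above.
Let $\phi$ be the rational function $f_n/(f_{n-1}x_n^{d_n-d_{n-1}})$ on $X$.
Since $f_{n-1}$ and $f_n$ have no common zero on $X$,
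the pole divisor of $\phi$ on the normalization of any component
contains the divisor of $f_{n-1}$.
So $\phi_i=\phi(p_i)$ is not constant, and
\begin{equation}\label{large}
[F_i:K(\phi_i)]\geq d_{n-1}.
\end{equation}

We apply Lemma~\ref{criterion} over $K(a,b)$
to the complete intersection defined by $f_1,\ldots,f_{n-2},h$,
with $f=f_{n-1}$, $g=f_n$ and $j=\lceil (c+e)/2\rceil$.
This is allowed, because $c+e=s+d_{n-1}+d_n-1$.
If the conclusion of the lemma held,
then by Remark~\ref{basic} a general form of degree $e$ would have full rank on $A$.
Hence the bilinear form is degenerate on $V_t$ for some $t$ with $0\leq t<s$.
In other words, there is a polynomial $u$ of degree at most $t$ over $K(a,b)$,
not vanishing at all the $p_i$, such that
\begin{equation}\label{kernel}
\sum_{i=1}^{\delta}\frac{\phi_i\,u(p_i)\,v(p_i)}{J(p_i)}=0
\quad\text{for all monomials $v$ of degree at most $t$.}
\end{equation}
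Every component of $X$ contains at least two of the $p_i$.
Number the points so that $u(p_1)\neq 0$
and $p_2$ lies on the same component as $p_1$.
Put $\theta_i=u(p_i)^2/J(p_i)$.
The numbers $s$ and $\delta$ are the same for all members of the sequence,
and after passing to a subsequence so is $t$.

Step 2: Fix a non-principal ultrafilter on the index set of the sequence.
Let $\KK\subset\FF_i\subset\EE$ be the ultraproducts of the fields $K\subset F_i\subset E$.
The sequences of elements and derivations considered so far
define elements and derivations of these fields, for which we keep the same names.
We use \L o\'s's theorem: a first-order statement holds in the ultraproduct
if and only if it holds for almost all members of the sequence.
In particular, $a$ is transcendental over $\FF_i$,
and $\FF_1,\FF_2$ are linearly disjoint over $\KK$.

Let $\KK(a,b)$ be the subfield of $\EE$ generated by $\KK$, $a$ and $b$,
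and let $\EE_0$ be its algebraic closure in $\EE$.
Since $f_1,\ldots,f_{n-2},\xi,\zeta$ have fixed degrees,
they define ordinary polynomials over $\KK$.
The point $p_i$ is a solution of $f_1=\cdots=f_{n-2}=h=0$ with $J(p_i)\neq 0$,
so its coordinates lie in $\EE_0$.
The equation of $Y$ also has fixed degree,
so $\zeta_i$ is algebraic over $\KK(\xi_i)$.
It follows that $\EE_0$ is algebraic over $\KK(\xi_i,a)$,
and also over $\KK(\xi_1,\xi_2)$.

On the other hand, $\phi_i$ is transcendental over $\KK(\xi_i)$.
Otherwise, for almost all members of the sequence,
$\xi_i$ and $\phi_i$ would satisfy a non-trivial equation
of degree at most a fixed number $q$.
This would give $[F_i:K(\phi_i)]\leq q\,[F_i:K(\xi_i)]\leq q\delta$,
contrary to \eqref{large}.

Step 3: Let $\Omega=\Omega_{\EE/\EE_0}$ be the space of K\"ahler differentials.
Elements of $\EE$ are algebraically independent over $\EE_0$
if and only if their differentials are linearly independent over $\EE$.
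Each of the derivations $\partial=\partial_a,\partial_b,D_j$ preserves $\EE_0$,
so it acts on $\Omega$ by
$\partial(g\,dg_1)=(\partial g)\,dg_1+g\,d(\partial g_1)$.
Since $\partial\xi_i\in\EE_0$, the chain rule gives
\begin{equation}\label{chain}
\partial\bigl(d\phi_i^{(m)}\bigr)=(\partial\xi_i)\,d\phi_i^{(m+1)}.
\end{equation}

Write $u=\sum_v u_v v$, where $v$ runs over the monomials of degree at most $t$
and $u_v\in\EE$.
By \eqref{kernel} we have $\sum_i\theta_i\phi_i=0$.
We apply $d$ to this equation.
Since $v(p_i)$ and $J(p_i)$ lie in $\EE_0$, the result is
\[
\sum_i\theta_i\,d\phi_i
+2\sum_v\Bigl(\sum_i\frac{\phi_i\,u(p_i)\,v(p_i)}{J(p_i)}\Bigr)du_v=0.
\]
The inner sums vanish by \eqref{kernel}. Hence
\begin{equation}\label{relation}
\sum_i\theta_i\,d\phi_i=0.
\end{equation}

Step 4: Put $S=\{i\mid\theta_i\neq 0\}\cup\{2\}$.
We claim that for $i\in S$ the elements $\phi_i,\phi_i',\phi_i'',\ldots$
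are algebraically dependent over $\KK(\xi_i)$.
The claims for $i=1$ and $i=2$ are equivalent,
because $p_1$ and $p_2$ lie on the same component.
So we may assume that $\theta_i\neq 0$.

We use Abel's method of elimination.
Consider a finite relation $\sum_{l,m}g_{lm}\,d\phi_l^{(m)}=0$
in which some $g_{im}$ is non-zero, for example \eqref{relation}.
Suppose that some $g_{jm}$ with $j\neq i$ is non-zero.
Divide the relation by this coefficient and apply $D_j$.
By \eqref{web} and \eqref{chain}, the new relation has the following properties.
It has fewer non-zero coefficients with first index $j$.
A first index which did not occur before still does not occur.
The highest term with first index $i$ gives a term of the next order
with non-zero coefficient.
Treating the indices $j\neq i$ one after another,
we arrive at a non-trivial relation among the $d\phi_i^{(m)}$ alone.
So the $\phi_i^{(m)}$ are algebraically dependent over $\KK(\xi_i,a)$.
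As $a$ is transcendental over $\FF_i$, the claim follows.

For $i\in S$, let $r_i$ be the least integer such that
$\phi_i,\ldots,\phi_i^{(r_i)}$ are algebraically dependent over $\KK(\xi_i)$.
By Step 2 we have $r_i\geq 1$.
Applying $d$ to an irreducible equation among them, we obtain
\begin{equation}\label{ode}
d\phi_i^{(r_i)}=\sum_{m<r_i}c_{im}\,d\phi_i^{(m)} \quad\text{with } c_{im}\in\FF_i.
\end{equation}

Step 5: Form the $\EE$-vector space $M$ from these data as in Definition~\ref{module}.
Let $W$ be the kernel of the linear map $M\rightarrow\Omega$
defined by $\varepsilon_{im}\mapsto d\phi_i^{(m)}$.
It is stable by \eqref{chain} and \eqref{ode},
and it contains $\sum_{i\in S}\theta_i\varepsilon_{i0}$ by \eqref{relation}.
Since $\FF_1$ and $\FF_2$ are linearly disjoint over $\KK$, the elements
\[
\xi_1,\ \phi_1,\ldots,\phi_1^{(r_1-1)},\qquad \xi_2,\ \phi_2,\ldots,\phi_2^{(r_2-1)}
\]
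are algebraically independent over $\KK$.
As $\EE_0$ is algebraic over $\KK(\xi_1,\xi_2)$,
this shows that $W\cap(M_1\oplus M_2)=0$.

Choose a basis of $W$.
The three properties of $W$ just proved are expressed
by the vanishing or non-vanishing of finitely many determinants.
Their entries are polynomials in the coordinates of this basis,
the derivatives of these coordinates,
and the elements $\theta_i$, $c_{im}$, $\partial_a\xi_i$, $\partial_b\xi_i$.
By \L o\'s's theorem, almost every member of the sequence
has elements $c_{im}\in F_i$ and a subspace $W$ over $E$ with the same three properties.
This contradicts Lemma~\ref{key lemma}, and the theorem is proved.
\end{proof}

\section{Second theorem}

\begin{theorem}\label{th2}
Let $A=R/(f_1,\ldots,f_n)$ be an Artinian complete intersection with $\deg f_i=d_i$,
and put $\delta=d_1\cdots d_{n-1}$.
Assume that $f_1,\ldots,f_{n-1}$ define a reduced subscheme of $\PP^{n-1}$
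and that $d_n\geq\delta\,4^{\delta}$.
Then $A$ has the SLP.
\end{theorem}

The next remark and lemma are also used in Section 5.

\begin{remark}\label{Gram}
Let $B=R/(f_1,\ldots,f_{n-1})$, which need not be reduced.
After a change of coordinates we may use the notation of Definition~\ref{def C}.
Assume that $d_n>s$.
The socle degree of $A=B/(f_n)$ is $c=s+d_n-1$.
For $0\leq i<s$, let $G_i(\ell)$ be the determinant of the bilinear form
\[
\res(uv\,\ell^{k}/f_n), \qquad k=c-2i>d_n-s,
\]
with respect to a basis of $V_i$.
It is a polynomial in the coefficients of $\ell$.
Apply Lemma~\ref{criterion} with $f=f_n$, $g=\ell^{c-2i}$ and $j=c-i$.
By Remark~\ref{basic} (2), the algebra $A$ has the SLP
if none of $G_0,\ldots,G_{s-1}$ is identically zero.
\end{remark}

The following is a weak form of the theorem of Brownawell and Masser \cite{BM}.
We include the usual Wronskian proof.

\begin{lemma}\label{powers}
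Let $\lambda_1,\ldots,\lambda_q$ be pairwise non-proportional non-zero linear forms.
Let $P_m$ be polynomials of degree at most $D$, not all zero,
indexed by at most $H$ distinct vectors $m=(m_1,\ldots,m_q)$ of non-negative integers.
If $k>H^2(q+HD)$, then
\[
\sum_m P_m\,(\lambda_1^{m_1}\cdots\lambda_q^{m_q})^k\neq 0.
\]
\end{lemma}

\begin{proof}
Restricting to a general affine line,
we may assume that there is one variable
and that the $\lambda_j$ have degree one and distinct roots.
Suppose that the sum is zero.
Among its non-zero terms choose a minimal linearly dependent set $g_1,\ldots,g_r$,
and rescale so that $g_1+\cdots+g_r=0$.
Let $Q_i$ be the Wronskian of the $g_j$ with $j\neq i$, divided by their product.
These Wronskians are non-zero and agree up to sign, so $g_1/g_2=\pm Q_1/Q_2$.

Let $\Pi$ be the square-free part of $g_1\cdots g_r$. Then $\deg\Pi\leq q+HD$.
Each $\Pi^lg_j^{(l)}/g_j$ is a polynomial of degree at most $l\deg\Pi$.
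Hence, with $\rho=\binom{r-1}{2}$,
each $\Pi^{\rho}Q_i$ is a polynomial of degree at most $\rho\deg\Pi$.
But $g_1/g_2$ has a zero or a pole of order at least $k-D$
at the root of some $\lambda_j$.
So $k\leq D+\rho(q+HD)\leq H^2(q+HD)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $K=\C$, and note that $s<\delta$.
Fix $i<s$, and let $\Delta$ be the matrix
of values of a basis of $V_i$ at the points of $Z$.
By Remark~\ref{pairing} (2) and the Cauchy--Binet formula,
\[
G_i(\ell)=\sum_{T}\Delta_T^2\prod_{p\in T}\frac{\ell(p)^k}{f_n(p)J(p)},
\]
where $T$ runs over the subsets of $Z$ with $\dim V_i$ elements
and $\Delta_T$ is the corresponding maximal minor.
Some $\Delta_T$ is non-zero,
and the $\ell(p)$ are pairwise non-proportional linear forms in the coefficients of $\ell$.
There are at most $2^{\delta-1}$ terms, and $k>d_n-\delta>\delta\,4^{\delta-1}$.
So $G_i\neq 0$ by Lemma~\ref{powers} with $D=0$,
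and $A$ has the SLP by Remark~\ref{Gram}.
\end{proof}

\section{Third theorem}

\begin{theorem}\label{th3}
Let $L_{ij}$ $(1\leq i\leq n,\ j=1,2)$ be any linear forms
such that the products $L_{11}L_{12},\ldots,L_{n1}L_{n2}$ form a regular sequence.
There is a function $\psi$ on the positive integers,
depending on the $L_{ij}$, with the following property.
Let $d_{ij}$ be positive integers, and suppose that the degrees $d_i=d_{i1}+d_{i2}$,
when arranged in increasing order, satisfy $d_{i+1}\geq\psi(d_i)$ for all $i<n$.
Then
\[
A=R/(L_{11}^{d_{11}}L_{12}^{d_{12}},\ldots,L_{n1}^{d_{n1}}L_{n2}^{d_{n2}})
\]
has the SLP.
\end{theorem}

\begin{remark}
The ideals $(x_i^{d_{i1}}\sum_ja_{ij}x_j\mid 1\leq i\leq n)$
of Problem 4.1 in \cite{KMMW} are of this form.
There $[a_{ij}]$ is any matrix whose principal minors are all non-zero.
\end{remark}

We need three lemmas.
The first follows from the theory of central simple modules
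(\cite{HW} Theorem 1.2 and Lemma 6.1), and it is used in the same way in \cite{HWW}.

\begin{lemma}\label{csm}
Let $z$ be a linear form and let $r\geq 1$.
If $R/(z,g_2,\ldots,g_n)$ is an Artinian complete intersection with the SLP,
then $R/(z^r,g_2,\ldots,g_n)$ has the SLP.
\end{lemma}

\begin{lemma}\label{exp}
Let $C'$ be a standard graded Artinian Gorenstein algebra of socle degree $s'$
with an SL element $\lambda$, and let $r$ be an integer.
Then the bilinear form which sends $(u,v)$
to the component of degree $s'$ of $uv\exp(\lambda)$
is non-degenerate on $C'_{\leq r}=\bigoplus_{j\leq r}C'_j$.
\end{lemma}

\begin{proof}
An element $u\in C'_{\leq r}$ lies in the radical
exactly when $u\exp(\lambda)$ has no component of degree at least $s'-r$.
As a graded $K[\lambda]$-module, $C'$ is a direct sum of cyclic modules,
each running from some degree $j$ to degree $s'-j$.
We may treat these separately.
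If $r\geq s'-j$, the condition says that $u\exp(\lambda)=0$, so $u=0$.
Otherwise write $u=\sum_{l\leq r-j}u_l\lambda^lw$, where $w$ is the generator.
The coefficient of $\lambda^qw$ in $u\exp(\lambda)$ is
\[
\frac{1}{q!}\sum_{l\leq r-j}u_l\,q(q-1)\cdots(q-l+1).
\]
The sum is a polynomial in $q$ of degree at most $r-j$,
and it vanishes at the $r-j+1$ integers $q$ with $s'-r-j\leq q\leq s'-2j$.
Hence $u=0$.
\end{proof}

Put $f_i=L_{i1}^{d_{i1}}L_{i2}^{d_{i2}}$,
and apply Definition~\ref{def C} to $B=R/(f_1,\ldots,f_{n-1})$,
after a change of coordinates.
The points of $Z$ do not depend on the exponents,
and $C=\bigoplus_{p\in Z}C_p$ is the sum of its local rings.
In affine coordinates centered at $p$,
the ring $C_p$ is a standard graded complete intersection.
Its generators are obtained from $f_1,\ldots,f_{n-1}$
by omitting the factors which do not vanish at $p$.
Let $\Gm_p$ be its maximal ideal and $s_p$ its socle degree.
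We put $\Gm_p^r=C_p$ for $r\leq 0$.
The basis in the next proof comes from filtering by linear factors,
as in Abedelfatah \cite{A}.

\begin{lemma}\label{interpolation}
For each $i$ there are integers $r_p$ such that the natural map
$V_i\rightarrow\bigoplus_pC_p/\Gm_p^{r_p+1}$ is bijective.
\end{lemma}

\begin{proof}
List the $d_j$ linear factors of $f_j$ with the copies of $L_{j1}$ first.
For $\alpha=(\alpha_1,\ldots,\alpha_{n-1})$ with $0\leq\alpha_j<d_j$,
let $\Pi_\alpha$ be the product over all $j$ of the first $\alpha_j$ factors of $f_j$.
The next factors of $f_1,\ldots,f_{n-1}$, together with $x_n$, span $R_1$.
So, in $C$, the product of $\Pi_\alpha$ with a linear form
is a linear combination of $\Pi_\alpha$ and of elements $\Pi_\beta$ with $|\beta|=|\alpha|+1$.
Hence the $\Pi_\alpha$ with $|\alpha|\leq i$ span $V_i$,
and those with $|\alpha|>i$ span an ideal $\Ga$.
There are $\delta$ elements $\Pi_\alpha$ in all,
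so they form a basis of $C$, and $C=V_i\oplus\Ga$.

Fix $p$.
The factors of $f_j$ vanishing at $p$ are consecutive in our list.
Let $\kappa_j$ be the number of factors which precede them.
If $\Pi_\alpha$ is non-zero in $C_p$,
then at least $|\alpha|-|\kappa|$ of its factors vanish at $p$.
Thus $\Ga C_p\subset\Gm_p^{i+1-|\kappa|}$.
Conversely, by the argument of the first paragraph,
$\Gm_p^{i+1-|\kappa|}$ is spanned by the analogous products for $C_p$
whose index $\beta$ satisfies $|\beta|>i-|\kappa|$.
Each of these is a unit times $\Pi_{\kappa+\beta}\in\Ga$.
So we can take $r_p=i-|\kappa|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $K=\C$. We use induction on $n$, the case $n\leq 1$ being clear.
We may take all functions $\psi$ to be increasing, with $\psi(d)\geq d$,
so that the condition on the degrees passes to subsequences.
There are finitely many orderings of the degrees,
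and it is enough to treat the ordering $d_1\leq\cdots\leq d_n$.

Let $p\in Z$.
If only one of $L_{j1},L_{j2}$ vanishes at $p$,
then the $j$-th generator of $C_p$ is a power of that linear form.
The quotient of $C_p$ by all these linear forms
is an algebra of the kind in the theorem, in fewer variables,
and its degrees form a subsequence of $d_1,\ldots,d_{n-1}$.
Only finitely many systems of linear forms arise in this way.
So, if $\psi$ is large enough,
every $C_p$ has the SLP by the induction hypothesis and Lemma~\ref{csm}.

For a given $d_{n-1}$ there are finitely many choices of $f_1,\ldots,f_{n-1}$.
Hence it suffices to fix one for which every $C_p$ has the SLP,
and to prove that $A$ has the SLP for all but finitely many $(d_{n1},d_{n2})$.
Suppose not.
By Remark~\ref{Gram}, there are an integer $i<s$ and a sequence of exponents
with $d_n\rightarrow\infty$ for which $G_i$ is identically zero.
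We may assume that $d_{n1}/d_n$ tends to a limit $\tau$.
Note that $k/d_n\rightarrow 1$.

For a linear form $L$ with $L(p)\neq 0$, put $\overline{L}=L/L(p)-1\in(C_p)_1$.
In $C_p$ we have
\[
\frac{\ell^k}{f_n}=\frac{\ell(p)^k}{f_n(p)}\,w_p, \qquad
w_p=(1+\overline{\ell})^k(1+\overline{L}_{n1})^{-d_{n1}}(1+\overline{L}_{n2})^{-d_{n2}}.
\]
Choose a homogeneous basis of each $C_p$.
Let $H_p$ be the matrix of the form $\res(uvw_p)$ on $C_p$,
and let $\Delta$ be the matrix of the inclusion $V_i\subset C$.
The Cauchy--Binet formula gives
\[
G_i=\sum_mP_m\prod_p\Bigl(\frac{\ell(p)^k}{f_n(p)}\Bigr)^{m_p},
\qquad
P_m=\sum_{T,T'}\Delta_T\Delta_{T'}\prod_p\det(H_p)_{T_p,T'_p}.
\]
Here $m=(m_p)$ satisfies $\sum_pm_p=\dim V_i$,
and $T=(T_p)$, $T'=(T'_p)$ run over the choices of $m_p$ basis elements in each $C_p$.
After multiplication by $\prod_p\ell(p)^{s\delta}$,
each $P_m$ is a polynomial in $\ell$ of degree at most $s\delta^2$.
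So by Lemma~\ref{powers} all the $P_m$ are identically zero when $d_n$ is large.

Put $\lambda_p=\overline{\ell}-\tau\overline{L}_{n1}-(1-\tau)\overline{L}_{n2}\in(C_p)_1$.
As $\ell$ varies, $\lambda_p$ takes every value in $(C_p)_1$.
So we can fix $\ell$ such that $\lambda_p$ is an SL element of $C_p$ for every $p$.
The component of degree $q$ of $w_p$, divided by $d_n^q$, tends to $\lambda_p^q/q!$.
Therefore, for homogeneous $u,v\in C_p$,
\begin{equation}\label{limit}
d_n^{\,\deg u+\deg v-s_p}\res(uvw_p)\longrightarrow
\res\bigl((uv\exp(\lambda_p))_{s_p}\bigr).
\end{equation}

Take $r_p$ as in Lemma~\ref{interpolation}.
Let $T^0_p$ be the set of basis elements of $C_p$ of degree at most $r_p$,
and put $m_p=|T^0_p|$.
Then $\Delta_{T^0}\neq 0$.
Write $\deg T$ for the sum of the degrees of the elements of $T$.
Among all $T$ belonging to this $m$, the number $\deg T$ is minimal only for $T=T^0$.
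By \eqref{limit}, the term of $P_m$ indexed by $(T,T')$ is $O(d_n^{\,Q(T,T')})$, where
\[
Q(T,T')=\sum_pm_ps_p-\deg T-\deg T'.
\]
Hence $P_m(\ell)/d_n^{\,Q(T^0,T^0)}$ tends to $\Delta_{T^0}^2$
times the product over $p$ of the determinants
of the limit forms \eqref{limit} on $(C_p)_{\leq r_p}$.
The map $\res$ is non-zero on the socle of $C_p$ by Remark~\ref{pairing} (1),
so these determinants are non-zero by Lemma~\ref{exp}.
Thus $P_m(\ell)\neq 0$ for large $d_n$, a contradiction.
\end{proof}

\end{document}
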